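\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}{Definition}[section]
\newtheorem{rem}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Partially synchronous solutions and the self-consistency equation
for the finite-$N$ Kuramoto model at infinite time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the noiseless Kuramoto model with random frequencies and random
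initial phases when a positive fraction of the oscillators drift, and we let
time go to infinity before $N$. We treat frequency laws made of a narrow peak
and a low pedestal, where the pedestal may carry most of the mass. We prove
that the coherence and the mean frequencies are those given by Kuramoto's
self-consistency equation, on average over every long time window. The error is
controlled by the mass of a thin band at the edge of the locking interval. When
that band is empty the prediction is exact in the limit. For Gaussian
frequencies at strong coupling the error is exponentially small even relative
to the drifting fraction. The main tool is an inequality showing that drifting
oscillators cannot sustain a collective signal, whatever their phases.
\end{abstract}

\section{Introduction}

\subsection{History of the finite-$N$ problem}

Kuramoto~\cite{Ku} predicted that a large population of coupled oscillators
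with random frequencies splits in two. Those with frequencies near the mean
lock together. The others drift, and their contributions to the mean field
cancel. The coherence then solves a scalar self-consistency equation. Kopell
asked for a theorem justifying this picture. In the form recorded by
Strogatz~\cite{St}, the problem is to show that, for most frequencies and most
initial conditions, the coherence approaches Kuramoto's value and stays within
$O(N^{-1/2})$ of it for a large fraction of the time.

Much is known if $N\to\infty$ first. Partially locked states of the continuum
equation were analyzed by Mirollo and Strogatz~\cite{MS}, and their local
nonlinear stability was proved by Dietert, Fernandez and
G\'erard-Varet~\cite{DFG}; see also~\cite{Ch,Di} and the review~\cite{DF}. The
mean-field estimate that connects this equation to the finite system~\cite{La}
is useful only for times of order $\ln N$. Added noise gives access to longer
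times~\cite{LP}, but changes the model.

For finite $N$ and infinite time, the sharp results concern states in which
every oscillator locks. Bronski, DeVille and Park~\cite{BDP} showed that, for
Gaussian frequencies, such states need a coupling that grows like
$\sqrt{\ln N}$; see also~\cite{BCD}. They closed their paper by asking about
states in which only part of the population locks. De Smet and
Aeyels~\cite{DA}, Ha and Ryoo~\cite{HR}, and Bronski and Wang~\cite{BW}
constructed invariant regions containing such states. These are the results
closest to ours. They treat the remaining oscillators as an arbitrary bounded
force, so they do not see the cancellation on which Kuramoto's equation rests.

This cancellation is hard to prove because nothing keeps the drifting phases
spread out. They can realign and produce an \emph{echo} in the mean field, and
recurrence of this kind is the reason the continuum approximation cannot be
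expected to hold at all times~\cite{DF}. Moreover, the distribution of the
phases at late times is unknown, so one cannot argue that echoes are
improbable. We prove instead a deterministic bound on their total strength,
valid for all phases. To our knowledge this gives the first derivation of
Kuramoto's equation, with drifting oscillators present, for the noiseless
finite system at infinite time.

\subsection{Problem formulation}

We consider
\begin{equation}\label{eq:K}
 \dot\theta_j=\omega_j+\frac KN\sum_{k=1}^N\sin(\theta_k-\theta_j),
 \qquad R=\Big|\frac1N\sum_{k=1}^Ne^{i\theta_k}\Big|,
\end{equation}
with $\theta_j\in\R$. The coupling $\gamma$ of~\cite{BDP} is $K/N$. The
$\omega_j$ are independent with law $g$, which is even and has a finite moment
of some positive order. The $\theta_j(0)$ are independent, uniform on
$[0,2\pi)$, and independent of the frequencies. Two oscillators are
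\emph{locked} if $\sup_{t\ge0}|\theta_j-\theta_k|<\infty$.

Kuramoto's prediction for $R$ is the largest solution $r$ of
\begin{equation}\label{eq:SC}
 r=\int_{|\omega|\le Kr}\sqrt{1-\Big(\frac{\omega}{Kr}\Big)^2}\;g(d\omega).
\end{equation}
His prediction for the mean frequency of an oscillator is
\[
 \Omega(\omega)=\sgn(\omega)\sqrt{(\omega^2-K^2r^2)_+}.
\]

\begin{define}
The pair $(g,K)$ is \emph{$(\ell,\e)$-separated} if the measure $m=Kg$
satisfies
\[
 \big|m([-\ell,\ell])-1\big|\le\ell
\]
and has a density $\rho$ on $\{|\omega|>\ell\}$ with
$\norm{\rho}_{H^1(|\omega|>\ell)}\le\e$. We call $[-\ell,\ell]$ the
\emph{core} and its complement the \emph{pedestal}.
\end{define}

The number $1$ here only fixes the unit of time. The pedestal must be low, but
its mass need not be small. Gaussian and Lorentzian laws are separated at
strong coupling, after a change of time unit (Section~\ref{sec:examples}).

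\begin{thm}\label{thm:main}
For each $K_0\ge2$ there are $\ell,\e_0,C>0$ with the following property. Let
$(g,K)$ be $(\ell,\e)$-separated, with $K\le K_0$ and $0<\e\le\e_0$. Put
\[
 \eta=\e^{3/4},\qquad
 \bb=g\big\{\omega:\big||\omega|-Kr\big|\le\eta\big\}.
\]
Then $\bb\le C\e^{7/4}$, and for every $T\ge1$ the following hold with
probability tending to one as $N\to\infty$.
\begin{enumerate}
\item[(i)] All oscillators with $|\omega_j|\le Kr-\eta$ are locked to one
another. No oscillator with $|\omega_j|\ge Kr+\eta$ is locked to them.
\item[(ii)] The coherence satisfies
\[
 \sup_{t\ge2\ln N}\Big(\frac1T\int_t^{t+T}|R(s)-r|^2\,ds\Big)^{1/2}
 \le C\big(\bb+T^{-1/4}\big).
\]
\item[(iii)] For every $j$ with $\big||\omega_j|-Kr\big|\ge\eta$,
\[
 \sup_{t\ge2\ln N}\Big|\frac{\theta_j(t+T)-\theta_j(t)}T-\Omega(\omega_j)\Big|
 \le C\eta^{-1/2}\big(\bb+T^{-1/4}\big).
\]
\end{enumerate}
\end{thm}

The suprema run over an infinite time interval at fixed $N$. Tiling that
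interval by windows of length $T$, with $T$ as large as we like, gives the
following.

\begin{corr}\label{cor:exact}
If in addition $\bb=0$, then as $N\to\infty$, in probability,
\[
 \limsup_{t\to\infty}\frac1t\int_0^t|R(s)-r|^2\,ds\to0,\qquad
 \max_j\ \limsup_{t\to\infty}\Big|\frac{\theta_j(t)}t-\Omega(\omega_j)\Big|\to0.
\]
With probability tending to one, the oscillators locked to the core are exactly
those with $|\omega_j|<Kr$.
\end{corr}

\begin{rem}
Corollary~\ref{cor:exact} settles the convergence statement in Kopell's problem
for a class of laws in which any prescribed fraction less than one of the
population may drift. It falls short of the full problem in three ways. We do
not obtain the rate $N^{-1/2}$. We do not reach couplings near the onset of
synchrony. For laws with $\bb>0$, including the Gaussian, a small error remains
as $N\to\infty$.
\end{rem}

\begin{rem}
Several ingredients come from earlier work. The M\"obius structure of the flow
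is due to Watanabe and Strogatz~\cite{WS} and Marvel, Mirollo and
Strogatz~\cite{MMS}, and hyperbolic geometry was brought to bear on it
in~\cite{CEM}. The Fourier energy with weight $1/n$ is Dietert's~\cite{Di} and
is also used in~\cite{DFG}. Inequality~\eqref{eq:disp} is a relative of the
nonlinear Plancherel identity~\cite{TT}. The Volterra equation of
Section~\ref{sec:cluster} goes back to~\cite{SMM}. Our new step is
Proposition~\ref{prop:echo}, which applies the energy method to arbitrary
phases, for which the energy is infinite.
\end{rem}

Section~\ref{sec:driven} studies oscillators driven by a given field and
contains the echo inequality. Section~\ref{sec:cluster} shows that a cluster
forms from random phases. Section~\ref{sec:limit} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:examples} gives examples. In
Section~\ref{sec:scaling} we answer the closing questions of~\cite{BDP} on the
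coupling needed to lock all but $k$ oscillators.

\section{Characterization of Locked and Drifting Motion}\label{sec:driven}

\subsection{Notation}

Constants $c,C,c_1$ depend only on $K_0$. We will choose a small number
$\delta$, then $\ell\le\delta$, then $\e_0\le\ell$, each small in terms of
$K_0$ and the earlier choices.

Put $a=Kr$. Equation~\eqref{eq:SC} reads $a=F(a)$, where
$F(a)=\int_{|\omega|\le a}\sqrt{1-\omega^2/a^2}\,dm$. Since
$\norm\rho_\infty\le\e$, we have $F=1+O(\ell)$ on $[0.9,K_0]$. Also $F\le K_0$
everywhere. So the largest root exists and lies in $[0.9,1.1]$, and
$\bb\le C\e\eta$.

Let $V=\frac KN\sum_je^{i\theta_j}$, so that
$\dot\theta_j=\omega_j+\im(Ve^{-i\theta_j})$. We measure phases from a test
oscillator $\psi$ of natural frequency zero:
\[
 \dot\psi=\im(Ve^{-i\psi}),\qquad W=Ve^{-i\psi},\qquad \xi=W-a .
\]
Then $|KR-a|\le|\xi|$ and $\dot\psi=\im\xi$. For an oscillator of frequency
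$\omega$, the variables $\phi=\theta-\psi$ and $z=e^{i\phi}$ satisfy
\begin{align}
 \dot\phi&=\omega-a\sin\phi+\im\big[\xi(e^{-i\phi}-1)\big],\label{eq:phi}\\
 \dot z&=i(\omega-\im\xi)z+\tfrac12\big(W-\overline Wz^2\big).\label{eq:z}
\end{align}
When $\xi=0$, equation~\eqref{eq:z} has the fixed point
\[
 \beta(\omega)=\begin{cases}
 \big(\sqrt{a^2-\omega^2}+i\omega\big)/a,&|\omega|\le a,\\
 i\big(\omega-\sgn(\omega)\sqrt{\omega^2-a^2}\big)/a,&|\omega|>a.
 \end{cases}
\]
Because $g$ is even, \eqref{eq:SC} says that $\int\beta\,dm=a$.

In the rest of this section, $a\in[0.9,1.1]$ and $0<\eta\le1/2$ are arbitrary,
$\xi$ is any continuous function with $|\xi|\le K_0+2$, and $W=a+\xi$.

The flow of the Riccati equation~\eqref{eq:z} consists of M\"obius
automorphisms of the unit disc. We use the following fact about such maps.

\begin{lem}\label{lem:mob}
Let $M$ be an automorphism of the disc with $|M'(z_0)|\le\kappa^2$ at a point
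$z_0$ of the unit circle. Then $|M(z)-M(z_0)|\le2\kappa$ for all $z$ on the
circle outside an arc of length $C\kappa$.
\end{lem}

\begin{proof}
On the circle $|M'(z)|=(1-|p|^2)/|z-p|^2$, where $p=M^{-1}(0)$. Hence
$1-|p|^2\le4\kappa^2$, and $|M'(z)|\le1$ unless $|z-p|<2\kappa$. Now use
$|M(z)-M(z_0)|^2=|M'(z)||M'(z_0)||z-z_0|^2$.
\end{proof}

An echo can be large, but it is brief. We therefore measure a function $f$ on
an interval $J$ by
\[
 [f]_J=\sup\Big\{\Big|\int_s^tf\Big|:\ [s,t]\subset J,\ t-s\le1\Big\}.
\]
Integrating by parts on intervals of length at most one gives
\begin{equation}\label{eq:parts}
 \Big|\int_s^tfh\Big|\le[f]_J\,(1+t-s)\sup_{[s,t]}\big(|h|+|\dot h|\big),
 \qquad [s,t]\subset J .
\end{equation}
If $|\dot\phi-\omega|\le C$, then
$i\omega e^{i\phi}=\frac d{dt}e^{i\phi}+O(1)$, and so
\begin{equation}\label{eq:fast}
 [e^{i\phi}]_J\le C\min(1,|\omega|^{-1}).
\end{equation}

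\subsection{Locked oscillators}

For $|\omega|\le a-\eta$ and $0<s\le\eta/2$, let $\phi_*=\arcsin(\omega/a)$ and
\[
 I_s=\{\phi\in(-\pi/2,\pi/2):|a\sin\phi-\omega|\le s\}.
\]
Membership in $I_s$ is understood modulo $2\pi$. On $I_{\eta/2}$ we have
$\cos\phi\ge c\sqrt\eta$.

\begin{lem}\label{lem:lock}
There is $c_1>0$ such that the following hold when
$[\xi]_{[t_0,\infty)}\le c_1\eta$. In (a)--(d) we assume $|\omega|\le a-\eta$.
\begin{enumerate}
\item[(a)] Every solution of~\eqref{eq:phi} has $|\phi(t)-\phi(t_0)|\le3\pi$
for $t\ge t_0$.
\item[(b)] If $\eta/16\le s\le\eta/4$ and $\phi(t_0)\in I_s$, then
$\phi(t)\in I_{2s}$ for $t\ge t_0$.
\item[(c)] If $\phi(t_0)\in I_{\eta/4}$, then on every bounded interval
$J\subset[t_0,\infty)$,
\[
 \norm{z-\beta}_{L^2(J)}\le C\eta^{-1/4}
 +C\eta^{-1/2}\sup_J|z-1|\,\norm\xi_{L^2(J)} .
\]
\item[(d)] For each $\kappa>0$ there is $L=L(\eta,\kappa)$ such that
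$\phi(t_0+L)\in I_{3\eta/16}$ for all $\phi(t_0)$ outside an arc of length
$\kappa$.
\item[(e)] If $|\omega|\ge a+\eta$, then $|\phi(t)|\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
The right component of $I_{2s}\setminus I_s$ has length at least $s/a$, and on
it $\omega-a\sin\phi\le-s$. If a solution crossed it from left to right,
spending time $\tau$ inside, then \eqref{eq:parts} would give
\[
 s/a\le-s\tau+Cc_1\eta(1+\tau).
\]
This is false for small $c_1$. Likewise the left component cannot be crossed
from right to left. This proves (b). The translates of these two barriers by
$2\pi\mathbb Z$ give (a).

For (c), put $y=\phi-\phi_*$. By (b),
\begin{equation}\label{eq:y}
 \dot y=-\lambda(t)y+\im\big[\xi(\bar z-1)\big],
 \qquad c\sqrt\eta\le\lambda(t)\le a .
\end{equation}
Variation of constants and Young's inequality give the claim.

For (d), the solution starting at $\phi_*$ stays in $I_{\eta/8}$. Along it,
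\[
 \ln\frac{\partial\phi(t_0+L)}{\partial\phi(t_0)}
 =-\int_{t_0}^{t_0+L}\big(a\cos\phi+\re(\xi e^{-i\phi})\big)\,dt
 \le-c\sqrt\eta\,L+Cc_1\eta(1+L).
\]
For small $c_1$ this tends to $-\infty$ with $L$, and Lemma~\ref{lem:mob}
applies.

For (e), the term in $\xi$ contributes at most $Cc_1\eta(1+|\omega|)(1+\tau)$
to $\phi$ over a time $\tau$, while the other terms move $\phi$ in a fixed
direction with speed at least $|\omega|-a\ge c\eta(1+|\omega|)$.
\end{proof}

The forcing in~\eqref{eq:phi} vanishes at $\phi=0$. Core oscillators therefore
respond to it only weakly.

\begin{lem}\label{lem:core}
Decrease $c_1$ if necessary, and let $|\omega|\le\ell$.
\begin{enumerate}
\item[(a)] If $|\phi(t_0)|\le1/4$ and $[\xi]_{[t_0,t]}\le c_1/2$, then
$|\phi(t)|\le2|\phi(t_0)|e^{-(t-t_0)/2}+3\ell$.
\item[(b)] If $|\phi|\le4\ell$ on $[t_0,\infty)$, then
$|z(t)-\beta|\le e^{-(t-t_0)/2}+C\ell\,[\xi]_{[t_0,\infty)}$ for $t\ge t_0$.
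\end{enumerate}
\end{lem}

\begin{proof}
Write~\eqref{eq:phi} as $\dot\phi=\omega-\Lambda(t)\phi$, with
\[
 \Lambda=a\,\frac{\sin\phi}\phi-\im\Big[\xi\,\frac{e^{-i\phi}-1}\phi\Big].
\]
While $|\phi|\le1$, the first term is at least $3/4$, so \eqref{eq:parts} gives
$\int_s^{s'}\Lambda\ge\frac12(s'-s)-\frac14$. The bound in (a) follows, and it
keeps $|\phi|$ below $1$.

For (b), use~\eqref{eq:y}, where now $\frac12\le\lambda\le a$ and
$|z-1|+|\dot z|\le C\ell$. Apply~\eqref{eq:parts} on each unit interval in the
variation of constants formula, and sum the geometric series.
\end{proof}

\subsection{The echo inequality}

We now bound the field produced by a continuum of drifting oscillators. Let
$w\in H^1(\R)\cap L^1(\R)$ be real and supported in $\{|\omega|\ge a+\eta/2\}$,
and put
\[
 G=\eta^{-1/4}\norm w_{H^1}+\eta^{-5/4}\norm w_{L^2}.
\]
In this subsection $\norm\cdot_T$ is the norm of $L^2(0,T)$.

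\begin{prop}\label{prop:echo}
Let $T\ge1$. For each $\omega$ let $z(t,\omega)$ solve~\eqref{eq:z}, where
$z(0,\cdot)$ is any measurable function with values in the unit circle. Then
\[
 \Big\|\int w\,(z-\beta)\,d\omega\Big\|_T\le CG\norm\xi_T
 +C\eta^{-1/4}\norm w_{L^2}T^{1/4}+2\norm w_{L^1}T^{-1/2}.
\]
\end{prop}

The trivial bound is of order $T^{1/2}$. The point is that the terms not
involving $\xi$ are much smaller than this.

We first treat initial data inside the disc. Let $d$ be the hyperbolic
distance, with $\tanh(d(y,\beta)/2)=|y-\beta|/|1-\bar\beta y|$. Summing three
logarithmic series gives
\[
 E(y,\beta):=\sum_{n\ge1}\frac{|y^n-\beta^n|^2}n
 =\ln\frac{|1-\bar\beta y|^2}{(1-|y|^2)(1-|\beta|^2)}
 =2\ln\cosh\frac{d(y,\beta)}2 .
\]
In particular
\begin{equation}\label{eq:Ed}
 d-\ln4\le E\le d .
\end{equation}
On the support of $w$ we have
\begin{equation}\label{eq:beta}
 1-|\beta|^2\ge c\sqrt\eta,\qquad |\beta'|\le C\eta^{-1/2}.
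\end{equation}

\begin{lem}\label{lem:energy}
Suppose that $w$ has compact support, and let $T>0$. Let $y(t,\omega)$
solve~\eqref{eq:z}, with $y(0,\cdot)$ measurable and taking values in a compact
subset of the open disc for $\omega\in\operatorname{supp}w$. Put
$\mathcal E(t)=\int w^2E(y(t,\omega),\beta)\,d\omega$. Then
\begin{equation}\label{eq:out}
 \Big\|\int w\,(y-\beta)\,d\omega\Big\|_T\le\sqrt{2\pi\mathcal E(0)}+CG\norm\xi_T .
\end{equation}
If $y(0,\cdot)=\beta$, then
\begin{equation}\label{eq:disp}
 \mathcal E(T)\le CG^2\norm\xi_T^2 .
\end{equation}
\end{lem}

\begin{proof}
Put $h_n=y^n-\beta^n$, so that $h_0=0$. For $n\ge1$, equation~\eqref{eq:z}
gives
\[
 \tfrac1n\partial_th_n=i(\omega-\im\xi)h_n
 +\tfrac12\big(Wh_{n-1}-\overline Wh_{n+1}\big)+S_n,
\]
where
\[
 S_n=-i(\im\xi)\beta^n+\tfrac12\big(\xi\beta^{n-1}-\bar\xi\beta^{n+1}\big).
\]
Let $H_n(t,u)$, $\widehat S_n(t,u)$ and $P_n(u)$ be the integrals of $h_n$,
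$S_n$ and $\beta^n$ against $w(\omega)e^{-i\omega u}d\omega$. Multiplication by
$i\omega$ becomes $-\partial_u$. The terms containing $W$ and the term
$-i(\im\xi)H_n$ are skew-adjoint on $\ell^2$, so
\begin{equation}\label{eq:cons}
 \partial_t\sum_{n\ge1}\frac{|H_n|^2}n+\partial_u\sum_{n\ge1}|H_n|^2
 =2\re\sum_{n\ge1}\overline{H_n}\,\widehat S_n .
\end{equation}
The solution stays in a compact subset of the disc on $[0,T]$. Thus
$H_n(t,\cdot)$ and $\partial_tH_n(t,\cdot)$ decay geometrically in $n$ in the
norm of $H^1(\R)$, which justifies the summation and the integrations below.

Let $Q(u)=\int_0^T\sum_n|H_n(t,u)|^2dt$. This function is bounded and tends to
zero as $|u|\to\infty$. Let $Q_*=\sup Q$ and
\[
 \Sigma=2\norm\xi_T\int_\R\Big(\sum_{n\ge0}|P_n(u)|^2\Big)^{1/2}du .
\]
We have $\sum_{n\ge1}|\widehat S_n|^2\le4|\xi|^2\sum_{n\ge0}|P_n|^2$.
Integrate~\eqref{eq:cons} over $[0,T]\times(-\infty,v]$, and use Plancherel's
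theorem at time zero and Cauchy--Schwarz on the right:
\[
 \int_{-\infty}^v\sum_{n\ge1}\frac{|H_n(T,u)|^2}n\,du+Q(v)
 \le2\pi\mathcal E(0)+2\Sigma\sqrt{Q_*}.
\]
Taking the supremum over $v$ gives
$\sqrt{Q_*}\le\sqrt{2\pi\mathcal E(0)}+2\Sigma$. The left side
of~\eqref{eq:out} is at most $\sqrt{Q(0)}$. If $\mathcal E(0)=0$, letting
$v\to\infty$ gives $2\pi\mathcal E(T)\le4\Sigma^2$.

It remains to show that $\Sigma\le CG\norm\xi_T$. By Cauchy--Schwarz with the
weight $1+u^2$, and Plancherel's theorem,
\[
 \Sigma\le C\norm\xi_T\Big(\sum_{n\ge0}\norm{w\beta^n}_{H^1}^2\Big)^{1/2}.
\]
By~\eqref{eq:beta}, $\sum|\beta|^{2n}\le C\eta^{-1/2}$ and
$\sum n^2|\beta|^{2n-2}|\beta'|^2\le C\eta^{-5/2}$. This is the required bound.
\end{proof}

A point of the circle has infinite energy, so we move it into the disc. The
flow could amplify this change, and we must choose the new point close enough
to the circle to allow for that. Inequality~\eqref{eq:disp} tells us how much
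energy this costs.

\begin{proof}[Proof of Proposition~\ref{prop:echo}]
By approximation in $H^1\cap L^1$ we may assume that $w$ has compact support.
Let $M_{s,t}$ be the flow of~\eqref{eq:z} from time $s$ to time $t$, and put
\[
 D(\omega)=\sup_{0\le t\le T}d(M_{0,t}\beta,\beta).
\]
The maps $M_{s,t}$ are hyperbolic isometries, so $d(M_{s,t}\beta,\beta)$ is
subadditive over adjacent time intervals. The vector field at $\beta$ equals
$S_1$, whose hyperbolic length is $2|S_1|/(1-|\beta|^2)\le C\eta^{-1/2}$.
Therefore $d(M_{s,t}\beta,\beta)\le C\eta^{-1/2}(t-s)$.

Divide $[0,T]$ into $k=\lceil\sqrt T\rceil$ equal intervals
$[\tau_{i-1},\tau_i]$. Then
\[
 D\le\sum_{i=1}^kd(M_{\tau_{i-1},\tau_i}\beta,\beta)+C\eta^{-1/2}T/k .
\]
Apply~\eqref{eq:Ed} and~\eqref{eq:disp} on each interval and add:
\begin{equation}\label{eq:D}
 \int w^2D\,d\omega\le CG^2\norm\xi_T^2+C\eta^{-1/2}\sqrt T\norm w_{L^2}^2 .
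\end{equation}

Let $y(0,\omega)$ be the point on the geodesic ray from $\beta$ to
$z(0,\omega)$ at distance
\[
 \varsigma(\omega)=D(\omega)+d(0,\beta)+\ln T
\]
from $\beta$, and let $y(t,\omega)=M_{0,t}y(0,\omega)$. The function
$\varsigma$ is bounded on the support of $w$, so Lemma~\ref{lem:energy}
applies. By~\eqref{eq:Ed}, $\mathcal E(0)\le\int w^2\varsigma\,d\omega$. Since
$d(0,\beta)\le C\eta^{-1/2}$, this is bounded by the right side
of~\eqref{eq:D}, with a larger $C$.

At time $t$, the point $y$ lies at distance $\varsigma$ along the ray from
$p=M_{0,t}\beta$ to $z$. On a ray from the origin, the point at distance
$\varsigma$ is within Euclidean distance
$1-\tanh(\varsigma/2)\le2e^{-\varsigma}$ of the endpoint. An automorphism
taking $0$ to $p$ has derivative at most $e^{d(0,p)}$ on the closed disc. Hence
\[
 |y(t,\omega)-z(t,\omega)|\le2e^{d(0,p)-\varsigma}\le2/T .
\]
Combining this with~\eqref{eq:out} proves the proposition.
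\end{proof}

\section{Formation of a Cluster}\label{sec:cluster}

We return to~\eqref{eq:K}. Let $m_N=\frac KN\sum_j\delta_{\omega_j}$. The
\emph{mass} of a set of oscillators is $K/N$ times its cardinality. Write
$V=V_c+V_p$ for the contributions of the core and the pedestal. ``With high
probability'' means with probability tending to one as $N\to\infty$, all other
parameters being fixed.

By Cauchy--Schwarz, $\int_{|\omega|>\ell}\min(1,|\omega|^{-1})\,dm\le2\e$. So
with high probability
\begin{equation}\label{eq:lln}
 \int_{|\omega|>\ell}\min(1,|\omega|^{-1})\,dm_N\le3\e,\qquad
 m_N([-\ell,\ell])\le2,\qquad \Big|\int\beta\,dm_N-a\Big|\le\e .
\end{equation}
We assume this from now on. By~\eqref{eq:fast} it implies
$[V_p]_{[0,\infty)}\le C\e$.

\begin{lem}\label{lem:growth}
With high probability there is an integer $t_1\le1.1\ln N$ such that
\[
 \int_0^{t_1}(1+t_1-t)|V(t)|\,dt\le C\delta,\qquad |V_c(t_1)|\ge\delta/2 .
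\]
\end{lem}

\begin{proof}
Put $\nu=N^{-0.49}$ and $u_j=e^{i\theta_j}$. Let $S$ be the core or the
pedestal, and let $\widehat m_S(t)=\int_Se^{i\omega t}dm$. With high
probability,
\begin{equation}\label{eq:hoeff}
 \Big|\frac KN\sum_{\omega_j\in S}e^{i\omega_jt}u_j(0)^n
 -\mathbf 1_{n=0}\,\widehat m_S(t)\Big|\le\nu
 \qquad(n=0,1,2,\ \ 0\le t\le4\ln N).
\end{equation}
Indeed, the moment assumption makes $\widehat m_S$ H\"older continuous and
$\max|\omega_j|$ at most a power of $N$ with high probability. It is therefore
enough to apply Hoeffding's inequality at polynomially many times.

We have $\dot u_j=i\omega_ju_j+\frac12(V-\overline Vu_j^2)$ and
$|u_j(t)^2-e^{2i\omega_jt}u_j(0)^2|\le2\mathcal I(t)$, where
$\mathcal I(t)=\int_0^t|V|$. Duhamel's formula and~\eqref{eq:hoeff} give, for
$t\le2\ln N$,
\begin{equation}\label{eq:volt}
 V_S=V^0_S+\tfrac12\widehat m_S*V+X_S,\qquad
 |X_S|\le C(\nu\mathcal I+\mathcal I^2).
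\end{equation}
Here $V_S^0(t)=\frac KN\sum_{\omega_j\in S}e^{i\omega_jt}u_j(0)$ and $*$ is
convolution on $[0,t]$. We drop the subscript for the sum over the two choices
of $S$.

The Laplace transform of $\frac12\widehat m$ is
\[
 k(p)=\frac12\int\frac{dm(\omega)}{p-i\omega}=\frac1{2p}+O(\ell),
 \qquad\re p\ge\tfrac18 .
\]
By Rouch\'e's theorem, $1-k$ has exactly one zero $\mu$ in this half-plane. It
is simple, it is real because $m$ is even, and $|\mu-\frac12|\le0.01$. The
resolvent kernel $\Gamma$ of the Volterra equation has transform $k+k^2/(1-k)$.
On $\re p=\frac18$ we have $|1-k|\ge c$, and $k$ is square integrable there by
Plancherel's theorem. Shifting the contour in the second term gives
\[
 \Gamma(t)=c_\mu e^{\mu t}+O(e^{t/8}),\qquad
 c_\mu=-1/k'(\mu)=\tfrac12+O(\ell).
\]
It follows that, for $t\le2\ln N$,
\[
 |V^0+\Gamma*V^0-Ae^{\mu t}|\le C_0\nu e^{t/8},\qquad
 A=c_\mu\int_0^\infty e^{-\mu s}V^0(s)\,ds
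 =\frac{c_\mu K}N\sum_j\frac{u_j(0)}{\mu-i\omega_j}.
\]
The variable $\sqrt NA$ converges in law to a nondegenerate complex Gaussian.
So $N^{-0.51}\le|A|\le\nu$ with high probability. Put $Y(t)=|A|e^{\mu t}$, and
let $t_1$ be the first integer with $Y(t_1)\ge\delta$. Then $t_1\le1.1\ln N$
and $Y(t_1)\le2\delta$.

Suppose that $\mathcal I(s)\le3Y(s)+9C_0\nu e^{s/8}$ for $s\le t$, where
$t\le t_1$. Then $|X(s)|\le C(Y(s)^2+\nu^2e^{s/4})$, and hence
\[
 |X+\Gamma*X|\le C(Y^2+\nu^2e^{\mu s})\le C\delta Y
\]
for large $N$. Since $V=V^0+X+\Gamma*(V^0+X)$, we get
\begin{equation}\label{eq:V}
 |V(s)-Ae^{\mu s}|\le C\delta Y(s)+C_0\nu e^{s/8},\qquad s\le t .
\end{equation}
Integrating this strictly improves the assumed bound on $\mathcal I$. By
continuity, \eqref{eq:V} holds up to $t_1$. Its last term is at most
$N^{-1/3}$, so the first claim follows.

Finally, apply~\eqref{eq:volt} to the pedestal. We have
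$\norm{\widehat m_p}_{L^2}\le\sqrt{2\pi}\,\e$ and
$\norm V_{L^2(0,t_1)}\le C\delta$, so
$|V_p(t_1)|\le C(\e\delta+\delta^2)$ for large $N$. Together
with~\eqref{eq:V}, this gives $|V_c(t_1)|\ge\delta/2$.
\end{proof}

For a bounded time after $t_1$, the phases are still distributed like those of
test oscillators started uniformly. Let $\Theta_t(\omega,\vartheta)$ solve
$\dot\Theta=\omega+\im(Ve^{-i\Theta})$ with $\Theta_0=\vartheta$. For
$t\ge t_1$ and uniform $\vartheta$, the law of $\Theta_t$ on
$\T=\R/2\pi\mathbb Z$ has density at most
\begin{equation}\label{eq:dens}
 \tfrac1{2\pi}\exp\int_0^t|V|\le e^{K_0(t-t_1)} .
\end{equation}

\begin{lem}\label{lem:equi}
Fix $L,L',\sigma>0$ and a bounded Borel set $B\subset\R$. With high
probability,
\[
 \Big|\frac KN\sum_{\omega_j\in B}f(\omega_j,\theta_j(t))
 -\int_B\int_\T f(\omega,\Theta_t(\omega,\vartheta))\,
 \frac{d\vartheta}{2\pi}\,dm(\omega)\Big|\le\sigma
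\]
for all $t\in[t_1,t_1+L]$ and all $L'$-Lipschitz functions
$f:B\times\T\to[0,1]$.
\end{lem}

\begin{proof}
For each fixed integer $n$, the pairs $(\omega_j,\theta_j(0)+n\omega_j)$ are
independent, and their law is the product of $g$ and the uniform law on $\T$.
Functions $B\times\T\to[0,1]$ with a given Lipschitz constant form a totally
bounded set in the uniform norm. By Hoeffding's inequality and a union bound,
the law of large numbers for these pairs holds uniformly over such functions
and over $n\le2\ln N$. In particular it holds for $n=t_1$.

It thus suffices to show that
$(\omega,\varphi)\mapsto\Theta_t(\omega,\varphi-\omega t_1)$ is Lipschitz,
uniformly in $N$. The function
$x(s)=\Theta_s(\omega,\varphi-\omega t_1)-\omega(s-t_1)$ solves
\[
 \dot x=\im\big(Ve^{-ix-i\omega(s-t_1)}\big),\qquad x(0)=\varphi .
\]
By Gronwall's inequality, its derivatives in $\varphi$ and $\omega$ at time $t$
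are at most
\[
 \Big(1+\int_0^t|s-t_1||V(s)|\,ds\Big)\exp\int_0^t|V| .
\]
By Lemma~\ref{lem:growth}, this is bounded in terms of $L$ and $K_0$.
\end{proof}

\begin{lem}\label{lem:cluster}
Let $t_2=t_1+16\delta^{-2}\ln(1/\delta)$. With high probability, all core
oscillators except a set of mass $C\delta$ lie within $C\delta$ of a common
phase at time $t_2$.
\end{lem}

\begin{proof}
Compare the core with the system of identical oscillators
\[
 \dot\vartheta_j=\im(Ue^{-i\vartheta_j}),\qquad
 U=\frac KN\sum_{|\omega_j|\le\ell}e^{i\vartheta_j},\qquad
 \vartheta_j(t_1)=\theta_j(t_1).
\]
By~\eqref{eq:parts}, the bound $[V_p]\le C\e$ and Gronwall's inequality,
$|\theta_j-\vartheta_j|\le C\ell e^{C(t_2-t_1)}$ on $[t_1,t_2]$. We choose
$\ell$ so that this is at most $\delta$.

All the points $e^{i\vartheta_j}$ are moved by one M\"obius map $M_t$. Direct
differentiation gives
\[
 \frac d{dt}|U|^2=2|U|^2\frac KN\sum_j\sin^2(\vartheta_j-\arg U)\ge0,\qquad
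 \frac d{dt}\frac KN\sum_j\ln\big|M_t'(e^{i\theta_j(t_1)})\big|=-|U|^2 .
\]
Since $|U(t_1)|\ge\delta/2$ and the core has mass at most $2$, some point has
$|M_{t_2}'|\le\delta^2$. By Lemma~\ref{lem:mob}, all oscillators outside an arc
of length $C\delta$ at time $t_1$ end within $C\delta$ of its image. By
Lemma~\ref{lem:equi} and~\eqref{eq:dens}, the core oscillators in that arc have
mass at most $C\delta$.
\end{proof}

\section{Large $N$ Limit}\label{sec:limit}

Let $\psi(t_2)$ be the common phase in Lemma~\ref{lem:cluster}. This defines
$\xi$, $\phi_j$ and $z_j$ for $t\ge t_2$. With $\beta_j=\beta(\omega_j)$,
\begin{equation}\label{eq:xi}
 \xi=\frac KN\sum_{j=1}^N(z_j-\beta_j)+\Big(\int\beta\,dm_N-a\Big).
\end{equation}
From now on $\eta=\e^{3/4}$. We first show that the cluster persists forever
and captures almost every oscillator that it should. We then use the echo
inequality to close an estimate for $\xi$ on each time window.

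\begin{prop}\label{prop:trap}
Fix $0<\sigma\le\e$. With high probability there is $t_*\le2\ln N$ such that
$[\xi]_{[t_*,\infty)}\le C\e$ and, apart from a set of oscillators of mass at
most $2\sigma$,
\begin{enumerate}
\item[(a)] each core oscillator has $|\phi_j|\le4\ell$ on $[t_*,\infty)$,
modulo $2\pi$;
\item[(b)] each oscillator with $\ell<|\omega_j|\le a-\eta$ has
$\phi_j(t_*)\in I_{\eta/4}$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $|\beta(\omega)|\le C\min(1,|\omega|^{-1})$. So
by~\eqref{eq:fast}, \eqref{eq:lln} and~\eqref{eq:xi}, on every interval $J$,
\begin{equation}\label{eq:split}
 [\xi]_J\le\frac KN\sum_{|\omega_j|\le\ell}\sup_J|z_j-\beta_j|+C\e .
\end{equation}

\emph{Step 1.} As long as $[\xi]_{[t_2,t]}\le c_1/2$,
Lemma~\ref{lem:core}(a) keeps the oscillators of Lemma~\ref{lem:cluster} within
$C\delta$ of phase zero. Then \eqref{eq:split} gives
$[\xi]_{[t_2,t]}\le C\delta$, which is less than $c_1/4$ by the choice of
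$\delta$. The quantity $[\xi]_{[t_2,t]}$ is continuous in $t$ and vanishes at
$t_2$. Hence $[\xi]_{[t_2,\infty)}\le c_1/2$.

\emph{Step 2.} We use the following capture argument twice. Let $s-t_1\ge0$ be
a constant, let $\e^{3/4}\le\eta'\le1/2$, and suppose that
$[\xi]_{[s,\infty)}\le c_1\eta'$. Let $B\subset\{|\omega|\le a-\eta'\}$, and
define the arcs $I$ using $\eta'$. Choose $\kappa$ so that
$K_0e^{K_0(s-t_1)}\kappa\le\sigma/2$, and take $L=L(\eta',\kappa)$ from
Lemma~\ref{lem:lock}(d). By~\eqref{eq:dens}, the test oscillators with
frequencies in $B$ that are outside $I_{3\eta'/16}$ at time $s+L$ have mass at
most $\sigma/2$. Apply Lemma~\ref{lem:equi} to the function
\[
 f(\omega,\theta)=\min\Big(1,\frac{32}{\eta'}
 \operatorname{dist}\big(\theta-\psi(s+L),I_{3\eta'/16}\big)\Big),
\]
whose Lipschitz constant depends only on $\eta'$, and which equals $1$ outside
$I_{\eta'/4}$. With high probability, the actual oscillators with frequencies
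in $B$ that are outside $I_{\eta'/4}$ at time $s+L$ have mass at most $\sigma$.

First take $s=t_2$, $\eta'=1/2$ and $B$ the core. For these frequencies
$I_{1/8}\subset[-\frac14,\frac14]$. By Lemma~\ref{lem:core}(a), statement (a)
holds outside a set of mass $\sigma$ from some time $t_3$ onward, with
$t_3-t_1$ a constant.

\emph{Step 3.} Put $x(t)=[\xi]_{[t,\infty)}$. For $t\ge t_3$,
Lemma~\ref{lem:core}(b) and~\eqref{eq:split} give
\[
 x\big(t+2\ln(1/\e)\big)\le C\ell\,x(t)+C\e .
\]
We may assume $C\ell\le1/2$. After $\lceil\log_2(1/\e)\rceil$ iterations we
reach a time $t_4$ with $x(t_4)\le C\e\le c_1\eta$. Now apply the capture
argument with $s=t_4$, $\eta'=\eta$ and $B=\{\ell<|\omega|\le a-\eta\}$. This
gives (b) at a time $t_*$. Since $t_*-t_1$ does not depend on $N$, we have
$t_*\le2\ln N$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:trap} with $\sigma=\min(\e,T^{-1/4})$. Since
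$[\xi]_{[t_*,\infty)}\le c_1\eta$, part (i) follows from
Lemma~\ref{lem:lock}(a) and (e). Those statements apply to every oscillator,
including the exceptional ones.

For (ii), let $J=[t,t+T]$ with $t\ge t_*$, and write $\norm\cdot$ for the norm
of $L^2(J)$. The events of high probability used below concern only the
frequencies, so they do not depend on $t$. Let $\chi:\R\to[0,1]$ vanish for
$|\omega|\le a+\eta/2$, equal $1$ for $|\omega|\ge a+\eta$, and satisfy
$|\chi'|\le2/\eta$. We split the sum in~\eqref{eq:xi} into four parts.

\emph{The core.} Lemma~\ref{lem:lock}(c), used with $\eta=1/2$, bounds the
contribution of the oscillators in Proposition~\ref{prop:trap}(a) by
$C+C\ell\norm\xi$.

\emph{The locked part of the pedestal.} The oscillators in
Proposition~\ref{prop:trap}(b) have mass at most $C\e$, by~\eqref{eq:lln}. By
Lemma~\ref{lem:lock}(c), they contribute at most
$C+C\e\eta^{-1/2}\norm\xi$.

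\emph{The band and the exceptional set.} Here we take the exceptional
oscillators, together with those with $|\omega_j|>a-\eta$ weighted by
$1-\chi(\omega_j)$. With high probability their total mass is at most
$K\bb+3\sigma$. They contribute at most $C\sqrt T(\bb+\sigma)$. The last term
in~\eqref{eq:xi} also obeys this bound with high probability.

\emph{The drifting oscillators.} What remains is
\[
 \Xi=\frac KN\sum_j\chi(\omega_j)(z_j-\beta_j).
\]
Let $q$ and $q_N$ be the quantile functions on $(0,1)$ of $g$ and of the
empirical law of the frequencies. Thus $q_N(x)=\omega_{j(x)}$, where $j$ takes
each value on an interval of length $1/N$. The empirical laws converge weakly,
so
\[
 \Delta_N=\int_0^1\min\big(1,|q_N(x)-q(x)|\big)\,dx\to0
\]
almost surely. The law $g$ has no atoms in the pedestal, so $q$ is injective on
$\{x:|q(x)|>\ell\}$. For $\omega=q(x)$ in the pedestal, let $z(\cdot,\omega)$
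be the solution of~\eqref{eq:z} with frequency $\omega$ that equals $z_{j(x)}$
at time $t$. Gronwall's inequality for~\eqref{eq:phi} gives, on $J$,
\[
 |z(\cdot,q(x))-z_{j(x)}|\le\min\big(2,\,Te^{CT}|q(x)-q_N(x)|\big).
\]
The functions $\chi$ and $\chi\beta$ are bounded and Lipschitz. Hence, with
$w=\chi\rho$,
\[
 \sup_J\Big|\Xi-\int w\,(z-\beta)\,d\omega\Big|\le C(T,\eta)\Delta_N .
\]
With high probability the right side is at most $\sigma$. We have
$\norm w_{L^2}\le\e$, $\norm w_{H^1}\le C\e/\eta$ and $\norm w_{L^1}\le K_0$,
so $G\le C\e\eta^{-5/4}=C\e^{1/16}$. Proposition~\ref{prop:echo} gives
\[
 \norm\Xi\le C\e^{1/16}\norm\xi+CT^{1/4}+\sigma\sqrt T .
\]

Adding the four parts,
\[
 \norm\xi\le C\big(\ell+\e^{1/16}\big)\norm\xi+CT^{1/4}+C\bb\sqrt T .
\]
We choose $\ell$ and $\e_0$ so that the first coefficient is at most $1/2$.
Then
\begin{equation}\label{eq:final}
 T^{-1/2}\norm\xi\le C\big(\bb+T^{-1/4}\big),
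\end{equation}
and (ii) follows because $|R-r|\le|\xi|/K$ and $K\ge1-\ell$.

For (iii), recall that $\theta_j=\phi_j+\psi$ and $|\dot\psi|\le|\xi|$. If
$|\omega_j|\le a-\eta$, use Lemma~\ref{lem:lock}(a) and~\eqref{eq:final}. If
$|\omega_j|\ge a+\eta$, put
\[
 \Phi(\phi)=\int_0^\phi\frac{\Omega(\omega_j)}{\omega_j-a\sin x}\,dx .
\]
This function is increasing and $\Phi(\phi+2\pi)=\Phi(\phi)+2\pi$, so
$|\Phi(\phi)-\phi|\le2\pi$. Also $\Phi'\le C\eta^{-1/2}$. By~\eqref{eq:phi},
\[
 \Big|\frac d{dt}\Phi(\phi_j)-\Omega(\omega_j)\Big|\le C\eta^{-1/2}|\xi| .
\]
Integrate over $J$ and use~\eqref{eq:final}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A locked minority}

Fix $0<p<1$ and put $K=1/p$ and $K_0=\max(2,K)$. Let $g_0$ be any even law on
$[-\ell,\ell]$. Let $h\in H^1(\R)$ be an even probability density with a finite
moment of positive order, and set
\[
 g=p\,g_0+(1-p)L^{-1}h(\omega/L)\,d\omega .
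\]
For large $L$ this pair is separated, with $\e=O(L^{-1/2})$.

If $h$ vanishes near the origin, then $\bb=0$ for large $L$ and
Corollary~\ref{cor:exact} applies. Take $p=0.01$, for instance. The drifting
oscillators then outnumber the locked ones by $99$ to $1$, and if they aligned
they would raise $R$ from about $0.01$ to nearly $1$. The corollary shows that,
for each such fixed $L$, their effect vanishes in mean square over infinite
time as $N\to\infty$.

If instead $g_0$ and $h$ are unimodal and $h(0)>0$, then $g$ is unimodal and
$\bb=O(L^{-11/8})$. This is of lower order than the contribution of the locked
part of the pedestal to~\eqref{eq:SC}, which is of order $L^{-1}$.

\subsection{Gaussian and Lorentzian frequencies}

Fix a law with density $g$ and let $K$ be large. After multiplying time by $K$,
the coupling is $1$ and the density is $Kg(K\omega)$. The pair is separated,
and we may take any $\e$ with
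\[
 \e^2\ge\int_{|\omega|>\ell K}\big(Kg^2+K^3(g')^2\big)\,d\omega .
\]
The right side tends to zero if $|\omega|g^2+|\omega|^3(g')^2$ is integrable at
infinity. Let $p_K=g\{|\omega|>Kr\}$ be Kuramoto's drifting fraction.

For the standard Gaussian we may take $\e=e^{-cK^2}$, and then
$\bb\le CK^2\eta\,p_K$. So for each sufficiently large fixed $K$, with high
probability,
\[
 \limsup_{t\to\infty}\Big(\frac1t\int_0^t|R-r|^2\Big)^{1/2}\le e^{-c'K^2}p_K ,
\]
and the fraction of oscillators not locked to the core is
$(1+O(e^{-c'K^2}))\,p_K$. Treating the drifting oscillators as an arbitrary
force gives only an error of order $p_K$ in the coherence.

For the Lorentzian density $1/(\pi(1+\omega^2))$ we may take $\e$ of order
$K^{-1}$. Both $p_K$ and $1-r$ are of order $K^{-1}$, while the error in each
is $O(K^{-7/4})$.

\section{Scaling and the Number of Drifting Oscillators}\label{sec:scaling}

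Bronski, DeVille and Park~\cite{BDP} conjectured that, for Gaussian
frequencies, locking all but a fixed number of oscillators needs the same
logarithmic scaling as full synchrony, while locking a fixed fraction needs
only the classical scaling. That a bounded $K$ suffices for a fixed fraction
follows from~\cite{HR,BW}. The lemmas of Section~\ref{sec:driven} give one
formula that covers both cases and the range between them.

Let $K_k$ be the infimum of the couplings for which some solution
of~\eqref{eq:K} has at least $N-k$ mutually locked oscillators.

\begin{prop}
Let the frequencies be standard Gaussian. For each $0<\sigma<1$ there is $p>0$
such that, for any sequence $0\le k=k_N\le pN$, with high probability
\[
 1-\sigma\le\frac{K_k}{\sqrt{2\ln(N/(k+1))}}\le1+\sigma .
\]
\end{prop}

\begin{proof}
Let $L$ be the denominator. It is large when $p$ is small. The expected number
of frequencies above $(1-\sigma)L$ is at least $(k+1)(N/(k+1))^{\sigma/2}$. By
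Chebyshev's inequality there are more than $k$ of them with high probability,
and likewise below $-(1-\sigma)L$. Any set of $N-k$ oscillators contains one of
each kind. Locked oscillators satisfy $|\omega_i-\omega_j|\le2K$, which gives
the lower bound.

The expected number of $j$ with $|\omega_j|>(1+\sigma/3)L$ is at most
$2(k+1)(N/(k+1))^{-\sigma/2}$. With high probability there are at most $k$ of
them, by Markov's inequality if $k\le\sqrt N$ and by Chebyshev's otherwise.
Take $K=(1+\sigma)L$, and rescale time so that the coupling is $1$. Then $N-k$
of the frequencies satisfy $|\omega_j|\le1-\sigma/3$. Given a small $\ell$, all
but a fraction $\ell$ satisfy $|\omega_j|\le\ell$, provided that $p$ is small.

Start all phases and $\psi$ at zero, and take $a=1$.
Lemma~\ref{lem:core}(a) and continuity give $|\xi|\le C\ell$ for all time.
Choose $\ell$ with $C\ell\le c_1\sigma/3$, and apply Lemma~\ref{lem:lock}(a)
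with $\eta=\sigma/3$.
\end{proof}

We end with the obstacles to removing the restrictions in
Theorem~\ref{thm:main}.

The term $\bb$ has a concrete source. An oscillator just inside the locking
interval has an unstable equilibrium close to its stable one, and the continuum
equation has stationary states that populate the unstable
equilibria~\cite{MS}. An echo can move such an oscillator to its unstable
equilibrium. It should then leave quickly for typical data, but we cannot prove
this at times when the law of the phases is unknown. We conjecture that the
convergence of the coherence in Corollary~\ref{cor:exact} holds without the
assumption $\bb=0$.

Near the onset of synchrony there is a further difficulty: an echo may be
strong enough to break up the whole cluster, so one would have to show that the
cluster forms again. Finally, we compare the finite population with a continuum
on windows of fixed length, which gives no useful rate in $N$. Reaching
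Kopell's $N^{-1/2}$ would seem to require a version of
Proposition~\ref{prop:echo} for discrete frequencies on windows of length
comparable to $N$.

\end{document}
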